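\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\oS}{\mathrm{S}}
\newcommand{\sn}{\mathop{\mathrm{sn}}\nolimits}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}

\begin{document}

\begin{center}
{\LARGE Isolating the tau function of Q4 and A2}
\vskip6mm
{\large Claude. Autonomous unpublished manuscript}
\vskip3mm
\end{center}
\noindent
{\bf Abstract.}
Atkinson characterised the tau function of every ABS equation except Q4 and A2, and raised the related problem of isolating $u\tau$.
Closed scalar equations are obtained here for all of these cases, in any dimension, with formulae that recover $u$.
For Q4 the equations are bilinear and quartic.
In three or more dimensions, and away from a hypersurface, the bilinear ones are enough.

\section{Normalising tau}
Consider an equation from the ABS list \cite{ABS} on $\mathbb{Z}^d$, $d\ge2$,
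\begin{equation}\label{qeq}
Q_{ij}(u,u_i,u_j,u_{i,j})=0,
\end{equation}
where direction $i$ carries the parameter $\alpha_i$.
Steps are denoted by $a,b,c\in\{\pm1,\ldots,\pm d\}$ and translations by $\oS_a$.
Subscripts on $u,U,\tau,\sigma,\mu$ are shifts, so $u_{i,-j}=\oS_i\oS_j^{-1}u$.
Other subscripts are labels.
The sign of a label is ignored on polynomials, on their coefficients, and on the constants $\kappa$ below.

The canonical forms are those of \cite[Table 1]{A}, but any \emph{frame} is allowed, meaning one M\"obius change of $u$ applied at all sites.
In every frame $Q_{ji}(w,y,x,z)=-Q_{ij}(w,x,y,z)$, and $Q_{ij}$ has the symmetric form (cf.\ \cite{V})
\begin{multline}\label{gen}
Kwxyz+L(wxy+wxz+wyz+xyz)+A(wx+yz)\\
+A'(wy+xz)+C(wz+xy)+M(w+x+y+z)+E.
\end{multline}
With $f=f_{ij}(w,x,y):=\partial_zQ_{ij}$, define
\begin{equation}
\begin{split}
R_{ij}(w,x)&:=f_y=Kwx+L(w+x)+A,\qquad q_{ij}(w):=f_{xy}=Kw+L,\\
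P_{ij}(w)&:=f_xf_y-ff_{xy}=(Lw+A)(Lw+A')-(Kw+L)(Cw+M).
\end{split}
\end{equation}
The discriminant identity of \cite{ABS} is
\begin{equation}\label{ff}
f_{ij}(w,x,y)f_{ij}(x,w,z)=\kappa_{ij}h_i(w,x)+R_{ij}(w,x)Q_{ij}(w,x,y,z),
\end{equation}
for biquadratics $h_i$ and constants $\kappa_{ij}=-\kappa_{ji}$, which are assumed non-zero.
Call a finite solution $u$ \emph{regular} if $h_i(u,u_i)$, $u_i-u_{-i}$ and $q_{ij}(u)$ vanish nowhere.

A tau function of $u$ \cite{AN,AJ}, in the form of \cite[Section 4]{A}, is a nowhere zero function $\tau$ such that
\[
f_{ab}(u,u_a,u_b)\,\frac{\tau_a\tau_b}{\tau\tau_{a,b}}
\]
takes the same value for the four choices $a=\pm i$, $b=\pm j$.
The product $u\tau$ is then a tau function of $1/u$, so isolating it is a question about another frame.

Propositions 3.1, 3.2 and 4.2 of \cite{A} characterise $\tau$, by equations free of $u$, for the canonical forms other than Q4 and A2.
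These are exactly the canonical forms with $q_{ij}\equiv0$.
The two exceptions, and $u\tau$, are left open in \cite[Section 4.1]{A}.
The subject here is the complementary case $q_{ij}\not\equiv0$.
Section \ref{closed} gives the characterisation, and Section \ref{suff} reduces it to bilinear equations.

As in \cite{KO,A}, a gauge factor is removed first.
For a nowhere zero function $\sigma$ put
\begin{equation}
F_{ab}=\eta_{ab}\frac{\sigma\sigma_{a,b}}{\sigma_a\sigma_b},\qquad \rho_i=\frac{\sigma^2}{\sigma_i\sigma_{-i}},
\end{equation}
where $\eta_{ij}=\kappa_{ij}$, $\eta_{-i,j}=1$, $\eta_{i,-j}=-1$ and $\eta_{-i,-j}=-\kappa_{ij}$.
Identically in $\sigma$,
\begin{equation}\label{FF}
F_{ba}=-F_{ab},\qquad F_{ab}\,\oS_aF_{-a,b}=\kappa_{ab},\qquad F_{ij}F_{-i,j}\,\oS_j\rho_i=\kappa_{ij}\rho_i.
\end{equation}
Call $\sigma$ a \emph{normalised tau function} of $u$ if, for some nowhere zero $U$,
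\begin{equation}\label{norm}
UF_{ab}=f_{ab}(u,u_a,u_b),\qquad U\rho_i=u_i-u_{-i}.
\end{equation}

One identity will be used twice.
Let $u$ be any function satisfying the first equation in (\ref{norm}), and let $Q^\pm=Q_{ij}(u,u_{\pm i},u_j,u_{\pm i,j})$ be the values on two adjacent quads.
Changing one argument at a time gives
\[
Q^+-Q^-=f_{ij}(u,u_i,u_j)(u_{i,j}-u_{-i,j})+f_{ij}(u_j,u_{-i,j},u)(u_i-u_{-i}).
\]
The two values of $f_{ij}$ are $UF_{ij}$ and $-\kappa_{ij}U_j/F_{-i,j}$, so by (\ref{FF}),
\begin{equation}\label{key}
Q^+-Q^-=UU_jF_{ij}\,(\oS_j\rho_i)\,(\oS_j-1)\frac{u_i-u_{-i}}{U\rho_i}.
\end{equation}

\begin{prop}\label{gauge}
Every regular solution has a normalised tau function $\sigma$.
Its tau functions are exactly the products $\mu\sigma$ in which
\begin{equation}\label{mu}
\frac{\mu_{i,j}\mu_{-i}}{\mu_i\mu_{-i,j}}=\kappa_{ij},\qquad i\ne j.
\end{equation}
\end{prop}
\begin{proof}
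By \cite[Proposition 4.1]{A} there are $U$ and $\sigma$ on $\mathbb{Z}^d$ with $UU_i=h_i(u,u_i)$ and $UF_{ij}=f_{ij}(u,u_i,u_j)$ for positive $i,j$.
That statement is unaffected by a change of frame, or by constant rescalings of the polynomials.
Comparing (\ref{ff}) with (\ref{FF}) extends the second relation to all signs.
By (\ref{key}), the non-zero function $(u_i-u_{-i})/(U\rho_i)$ depends only on the coordinate $n_i$.
Multiplying $\sigma$ by a function of $n_i$ makes it equal to $1$ and alters no $F_{ab}$.
Finally, $\mu\sigma$ is a tau function if and only if $\eta_{ab}\mu_a\mu_b/(\mu\mu_{a,b})$ is independent of the signs of $a$ and $b$, which is (\ref{mu}).
\end{proof}
System (\ref{mu}) does not involve $u$, so it remains to characterise $\sigma$.
Note for later use that, on a cube where (\ref{qeq}) holds,
\begin{equation}\label{cube}
f_{12}(u_3,u_{1,3},u_{2,3})\,f_{31}(u,u_3,u_1)\,f_{32}(u,u_3,u_2)/h_3(u,u_3)
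\end{equation}
equals $U(\oS_3F_{12})F_{31}F_{32}$.
This rational function of $u,u_1,u_2,u_3$ is therefore invariant under cyclic permutation of the directions.

\section{Bilinear forms}
Introduce
\begin{equation}\label{forms}
B_{ij}=\frac{\kappa_{ij}\sigma_{i,j}\sigma_{-j}+\sigma_{i,-j}\sigma_j}{\sigma\sigma_i},\qquad
T_{ij}=\frac{\kappa_{ij}^2\sigma_{i,j}\sigma_{-i,-j}-\sigma_{i,-j}\sigma_{-i,j}}{\sigma^2},
\end{equation}
and $B_{-i,j}=\oS_i^{-1}B_{ij}$.
Setting these equal to constants would give Hirota's bilinear KdV and Toda equations \cite{Hir}.
Directly from the definitions, for $a=\pm i$,
\begin{equation}\label{diff}
F_{aj}-F_{a,-j}=\rho_jB_{aj},\qquad
F_{ij}F_{-i,-j}-F_{i,-j}F_{-i,j}=-\rho_i\rho_jT_{ij}.
\end{equation}
Hence $\Delta_{ij}:=F_{ij}-F_{-i,j}-F_{i,-j}+F_{-i,-j}$ satisfies
\begin{equation}\label{Delta}
\Delta_{ij}=\rho_j(B_{ij}-B_{-i,j})=-\rho_i(B_{ji}-B_{-j,i}).
\end{equation}
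For a normalised tau function, $\Delta_{ij}=q_{ij}(u)U\rho_i\rho_j$.
When $q_{ij}\equiv0$ this is the equation $\Delta_{ij}=0$ of \cite[Proposition 3.1]{A}.
For a regular solution, on the other hand, $\sigma$ and all $\Delta_{ij}$ vanish nowhere.
Any $\sigma$ with this property will be called \emph{regular}.

\begin{lem}\label{lem}
Fix a site at which $\Delta_{ij}\ne0$.
Let $\phi(x,y)$ be affine in each variable, and let $x_+-x_-=N\rho_i$ and $y_+-y_-=N\rho_j$ with $N\neq0$.
Then $NF_{\pm i,\pm j}=\phi(x_\pm,y_\pm)$ for all four pairs of signs if and only if
\[
\phi_y(x_\pm)=B_{\pm i,j},\qquad \phi_x(y_\pm)=-B_{\pm j,i},\qquad \phi_x\phi_y-\phi\phi_{xy}=T_{ij}.
\]
\end{lem}
\begin{proof}
The differences along the rows and columns of the $2\times2$ matrix $\phi(x_\pm,y_\pm)/N$ are $\rho_j\phi_y(x_\pm)$ and $\rho_i\phi_x(y_\pm)$.
Its determinant is $-\rho_i\rho_j(\phi_x\phi_y-\phi\phi_{xy})$.
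By (\ref{diff}), the conditions say that $F_{\pm i,\pm j}$ has the same differences and determinant.
Equal differences mean that one matrix is obtained from the other by adding a number $\lambda$ to every entry.
This adds $\lambda\Delta_{ij}$ to the determinant, so $\lambda=0$.
\end{proof}

\begin{prop}\label{pair}
Let $\sigma$ be regular and let $u:\mathbb{Z}^d\to\mathbb{C}$ be any function.
For $d\ge3$ the equations
\begin{equation}\label{RP}
B_{ij}=R_{ij}(u,u_i),\qquad T_{ij}=P_{ij}(u),\qquad i\ne j,
\end{equation}
hold if and only if $u$ is a regular solution of (\ref{qeq}) with normalised tau function $\sigma$.
For $d=2$ they hold if and only if this is true for some value of the constant term $E$ in (\ref{gen}).
\end{prop}
\begin{proof}
Lemma \ref{lem}, with $\phi=f_{ij}(u,\cdot,\cdot)$ and $N=U$, shows that (\ref{norm}) implies (\ref{RP}).
Conversely, (\ref{RP}) and (\ref{Delta}) give
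\[
\Delta_{ij}=\rho_jq_{ij}(u)(u_i-u_{-i})=\rho_iq_{ij}(u)(u_j-u_{-j}).
\]
Thus $q_{ij}(u)\neq0$, and $U:=(u_i-u_{-i})/\rho_i$ is non-zero and independent of $i$.
The lemma now gives (\ref{norm}).
By (\ref{key}), and its counterpart with $i$ and $j$ exchanged, $Q_{ij}$ takes a single value $\epsilon_{ij}$ on all quads of any given $(i,j)$-plane.
For $d=2$ this constant is absorbed into $E$.

For $d\ge3$, take the planes through one site.
Equations (\ref{ff}), (\ref{FF}) and (\ref{norm}) give
\begin{equation}\label{UU}
UU_a-h_i(u,u_a)=\epsilon_{ij}R_{ij}(u,u_a)/\kappa_{ij},\qquad a=\pm i.
\end{equation}
Subtracting the two instances shows that $\lambda_{ij}:=\epsilon_{ij}q_{ij}(u)/\kappa_{ij}$ is independent of $j$.
It is also skew, so for any three directions
\[
\lambda_{12}=\lambda_{13}=-\lambda_{31}=-\lambda_{32}=\lambda_{23}=\lambda_{21}=-\lambda_{12}.
\]
Hence every $\epsilon_{ij}$ is zero.
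In both cases $h_i(u,u_i)=UU_i\ne0$ for the equation that $u$ solves, so $u$ is regular.
\end{proof}

\section{Equations for tau}\label{closed}
It remains to eliminate $u$ from (\ref{RP}).
A dagger will mark the equation satisfied by $1/u$, with $\delta=1$ where that parameter occurs.
Its tau function is the $u\tau$ of the original equation.
Q4, A2 and the equations with $\delta=0$ are invariant under $u\to1/u$, so they need no dagger.

Apart from Q2$^\dagger$ and H2$^\dagger$, each outstanding case is a constant multiple of
\begin{equation}\label{even}
Q_{ij}=K_{ij}(wxyz+e)+A_i(wx+yz)-A_j(wy+xz)+C_{ij}(wz+xy),
\end{equation}
with the coefficients in Table \ref{tab}.
All $K_{ij}$ and $A_i$ are assumed finite and non-zero.
Comparison with \cite[Table 2]{A} shows that one may take $\kappa_{ij}=K_{ij}$, and this is done from now on for (\ref{even}).

\begin{table}[h]
\begin{center}
\begin{tabular}{l|llc}
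\hline
Class I & $p_i$ & $p_{ij}$ & $e$\\
\hline
Q4 & $\sqrt{k}\sn(\alpha_i)$ & $\sqrt{k}\sn(\alpha_i-\alpha_j)$ & 1\\
Q3$^\dagger$ & $\sin\psi_i$ & $\sin(\psi_i-\psi_j)$ & 0\\
Q1$^\dagger$ & $\alpha_i$ & $\alpha_i-\alpha_j$ & 0\\
A1$^\dagger$ & $\alpha_i$ & $\alpha_j-\alpha_i$ & 0\\
\hline
Class II & $A_i$ & $t_i$ & $e$\\
\hline
A2 & $\alpha_i/(1-\alpha_i^2)$ & $1/(\alpha_i^2-1)$ & 1\\
H3$^\dagger$ & $\alpha_i$ & $\alpha_i^2$ & 0\\
H1$^\dagger$ & $1$ & $\alpha_i$ & 0\\
\hline
\end{tabular}
\caption{In class I, $A_i=p_i$, $C_{ij}=-p_{ij}$ and $K_{ij}=p_ip_jp_{ij}$. In class II, $C_{ij}=0$ and $K_{ij}=t_i-t_j$. For Q3$^\dagger$, $\alpha_i=\exp(\sqrt{-1}\,\psi_i)$. Q4 is in the Jacobi form of \cite{Hie}.}
\label{tab}
\end{center}
\end{table}

The \emph{bilinear system} for $\sigma$ is the requirement that, for some functions $Y_i$ and $Z$,
\begin{equation}\label{BL}
B_{ij}=K_{ij}Y_i+A_i,\qquad T_{ij}=-A_iA_j-K_{ij}C_{ij}Z,\qquad i\ne j.
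\end{equation}
These functions are not further unknowns.
Any one plane containing direction $i$ defines $Y_i$ in terms of $\sigma$.
Likewise any plane defines $Z$ in class I, while $Z$ is absent in class II.
For Q4 the system says that, for distinct $i,j,l$,
\begin{equation}\label{Q4bil}
\frac{B_{ij}-p_i}{p_jp_{ij}}=\frac{B_{il}-p_i}{p_lp_{il}},\qquad
\frac{T_{ij}+p_ip_j}{p_jp_{ij}^2}=\frac{T_{il}+p_ip_l}{p_lp_{il}^2}.
\end{equation}
With denominators cleared, these are autonomous five-term bilinear equations for $\sigma$.
The \emph{quartic system} is
\begin{equation}\label{quart}
Y_i\,\oS_jY_i=Y_j\,\oS_iY_j,\qquad\text{and in class I also}\qquad Z\,\oS_iZ=Y_i^2.
\end{equation}

Put $Y_{-i}=\oS_i^{-1}Y_i$.
By (\ref{Delta}),
\begin{equation}
X:=(Y_i-Y_{-i})/\rho_i=\Delta_{ij}/(K_{ij}\rho_i\rho_j)
\end{equation}
is independent of $i$.
Also, (\ref{ff}) gives
\begin{multline*}
K_{ij}h_i(w,x)=(A_j^2+C_{ij}^2-A_i^2-eK_{ij}^2)wx\\
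-K_{ij}A_i(w^2x^2+e)-A_jC_{ij}(w^2+x^2).
\end{multline*}
Write $h_i[\sigma]$ for the result of replacing $wx$ by $Y_i$ and $w^2+x^2$ by $Z+\oS_iZ$.

\begin{prop}\label{main}
Take any equation in Table \ref{tab}.
For $d\ge3$, $\sigma$ is a normalised tau function of a regular solution if and only if it is regular and satisfies (\ref{BL}) and (\ref{quart}) with all $Y_i$ nowhere zero.
For $d=2$ the same is true if one adds the condition
\begin{equation}\label{one}
X\,\oS_1X=Y_1h_1[\sigma]
\end{equation}
on a single edge where $B_{12}\ne0$.
The solution is recovered from
\begin{equation}\label{rec}
uu_i=Y_i,\qquad\text{and in class I also}\qquad u^2=Z.
\end{equation}
In class I it is unique up to overall sign.
In class II it is unique up to $u\to\lambda^{\pm1}u$, with $\lambda$ constant and the exponent given by the parity of the site.
\end{prop}
\begin{proof}
For (\ref{even}), system (\ref{RP}) is (\ref{BL}) together with (\ref{rec}), and (\ref{rec}) implies (\ref{quart}).
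A regular solution is nowhere zero, because $q_{ij}(u)=K_{ij}u$.

Conversely, the first equation in (\ref{quart}) is the compatibility condition of $u_i=Y_i/u$.
This determines $u$ up to $u\to\lambda^{\pm1}u$.
In class I the second equation says that $Z/u^2$ takes reciprocal values at adjacent sites, so exactly one value of $\lambda^2$ makes it identically $1$.
Now apply Proposition \ref{pair}.

For $d=2$, since $X=uU$, equation (\ref{UU}) turns (\ref{one}) into $\epsilon_{12}B_{12}=0$.
An edge with $B_{12}\ne0$ exists by (\ref{Delta}).
\end{proof}
On $\mathbb{Z}^2$ the coefficient $e$ enters only through (\ref{one}), so it is a constant of integration.

Return now to a general frame with $q_{ij}\not\equiv0$, and write $Q_{12}$ as (\ref{gen}).
A translation of $u$ leaves $\sigma$ unchanged.
If $K\ne0$, use one to make $L=0$.
Then (\ref{RP}) gives $y=uu_1$ and $z=Cu^2+Mu$ as affine functions of $B_{12}$ and $T_{12}$ respectively.
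If $M\ne0$, it follows that
\begin{equation}\label{u1}
u=\frac{My(z+Cy)}{z\,\oS_1z-C^2y^2},
\end{equation}
because $z+Cy=u[C(u+u_1)+M]$ and the denominator is $My[C(u+u_1)+M]$.
If $K=0$, translate so that $P_{12}(u)-L^2u^2$ is constant.
Then $y=u+u_1$ and $z=u^2$ are affine functions of $B_{12}$ and $T_{12}$, and
\begin{equation}\label{u2}
u=\frac{y^2+z-\oS_1z}{2y}.
\end{equation}

\begin{prop}\label{frames}
Suppose (\ref{u1}) or (\ref{u2}) applies, which is the case for Q2$^\dagger$ and H2$^\dagger$.
Let $\sigma$ be regular, with the denominator of that formula nowhere zero.
Then $\sigma$ is a normalised tau function if and only if (\ref{RP}) holds with the formula substituted for $u$ and, when $d=2$, (\ref{qeq}) holds on one quad.
The solution $u$ is unique.
\end{prop}
\begin{proof}
The formula is a consequence of (\ref{RP}), so the criterion is Proposition \ref{pair}.
For Q2$^\dagger$ and H2$^\dagger$ one has $L\ne0$ before translation, so $q_{ij}\not\equiv0$.
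If a translation made $L=M=0$, then Q2 or H2 would be invariant under a M\"obius involution fixing $0$.
It would also fix $\infty$, the only $w$ for which $Q(w,w,w,\cdot)$ vanishes identically.
But $u\to-u$ preserves neither equation.
\end{proof}
In the remaining case, $K\neq0$ and $L=M=0$, the polynomial has the form (\ref{even}), and the proof of Proposition \ref{main} for $d=2$ applies unchanged.
So on $\mathbb{Z}^2$ all frames with $q_{12}\not\equiv0$ are covered.
Together with \cite{A}, both $\tau$ and $u\tau$ are now characterised on $\mathbb{Z}^d$ for the whole ABS list.

\subsection{Example}
The function $v=v_0+\sum_in_ir_i$, with $r_i^2=\alpha_i$ and generic $v_0$, solves H1.
Put
\[
\sigma=v\prod_i\left(\frac{\sqrt{-1}}{2r_i}\right)^{n_i(n_i-1)/2}\prod_{i<j}\left(\frac{\sqrt{-1}}{r_i+r_j}\right)^{n_in_j}.
\]
With $\kappa_{12}=\alpha_1-\alpha_2$ and $r_\pm=r_1\pm r_2$, the forms (\ref{forms}) are
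\begin{align*}
B_{12}&=\frac{r_+(v+r_-)(v+r_2)-r_-(v+r_+)(v-r_2)}{2r_2\,v(v+r_1)}=1+\frac{\alpha_1-\alpha_2}{v(v+r_1)},\\
T_{12}&=\frac{r_-^2(v^2-r_+^2)-r_+^2(v^2-r_-^2)}{4r_1r_2v^2}=-1.
\end{align*}
This is (\ref{BL}) for H1$^\dagger$, and (\ref{rec}) is solved by $u=1/v$.

\section{Sufficiency of the bilinear equations}\label{suff}
In higher dimensions the quartic system is generically redundant.
To see this, the values of $\sigma$ at the eight corners of the cube centred on a site will be computed in three ways.

Let $\sigma$ be a regular solution of (\ref{BL}) only.
Lemma \ref{lem} with $N=X$ gives
\begin{equation}\label{XF}
XF_{ab}=K_{ab}Y_aY_b+A_aY_b-A_bY_a+C_{ab}Z.
\end{equation}
Fix a site and three directions, say $1,2,3$.
The numbers $Y_{\pm1},Y_{\pm2},Y_{\pm3}$, together with $Z$ in class I, will be called the \emph{star} of the site.
For $a=\pm1$, $b=\pm2$, $c=\pm3$, the number
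\begin{equation}\label{V}
X(\oS_cF_{ab})F_{ca}F_{cb}=-X\eta_{ab}\eta_{bc}\eta_{ca}\frac{\sigma^2\sigma_{a,b,c}}{\sigma_a\sigma_b\sigma_c}
\end{equation}
is invariant under cyclic permutation of $a,b,c$.
Since $Y_i\ne Y_{-i}$, these eight numbers are the values $V(Y_a,Y_b,Y_c)$ of a unique polynomial $V(y_1,y_2,y_3)$ that is affine in each variable.

Take $c=\pm3$ and write $Y=Y_c$.
Use a prime for $\oS_c$, and put $\omega=XX'$ and
\[
R_i=K_{3i}Y+A_3,\qquad N_i(y_i)=R_iy_i-A_iY+C_{3i}Z,\qquad i=1,2.
\]
Assume $R_1R_2\neq0$.
By (\ref{FF}) and (\ref{XF}),
\begin{equation}\label{edge}
N_i(Y_a)\,(R_iY_a'-A_iY+C_{3i}Z')=K_{3i}\,\omega,\qquad a=\pm i.
\end{equation}
Equation (\ref{XF}) also gives
\[
K_{12}X'F'_{ab}=(K_{12}Y'_a+A_1)(K_{12}Y'_b-A_2)+J,\qquad J=A_1A_2+K_{12}C_{12}Z'.
\]
Eliminate $Y'_a$ and $Y_b'$ by (\ref{edge}).
The result is that, on the slice $y_3=Y$,
\[
K_{12}\,\omega V=(g_1\omega+m_1N_1)(g_2\omega+m_2N_2)+JN_1N_2,
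\]
where $g_i=K_{12}K_{3i}/R_i$ and
\[
m_1=\frac{K_{12}(A_1Y-C_{31}Z')}{R_1}+A_1,\qquad m_2=\frac{K_{12}(A_2Y-C_{32}Z')}{R_2}-A_2.
\]
This holds at the four points $(Y_{\pm1},Y_{\pm2})$, and hence identically in $y_1,y_2$.
With $\partial_i=\partial/\partial y_i$, it follows that on the slice
\begin{align}
R_2\partial_1V-N_2\partial_1\partial_2V&=K_{32}R_1m_1,\label{s1}\\
R_1\partial_2V-N_1\partial_1\partial_2V&=K_{31}R_2m_2,\label{s2}\\
V\partial_1\partial_2V-\partial_1V\partial_2V&=K_{31}K_{32}J,\label{s3}\\
R_1R_2\,V|_{N_1=N_2=0}&=K_{12}K_{31}K_{32}\,\omega.\label{s4}
\end{align}
The same $V$ satisfies the cyclic permutations of these equations.

There is a local solution of (\ref{qeq}) with the same star.
Choose $u\ne0$, with $u^2=Z$ in class I, put $u_a=Y_a/u$, and solve (\ref{qeq}) on the twelve quads at the site.
Assume that $Z$ (in class I), $Y_a$ and $h_a(u,u_a)$ are non-zero.
By (\ref{ff}), the \emph{comparison values}
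\begin{equation}\label{comp}
Y'_a=u_cu_{a,c},\qquad Z'=u_c^2,\qquad \omega=Yh_3(u,u_c)
\end{equation}
satisfy (\ref{edge}).
The corresponding corner values are $u$ times (\ref{cube}).
They therefore define a single polynomial $V^\circ$, which also satisfies (\ref{s1})--(\ref{s4}) in all three directions.
If the values of $Z'$ and $\omega$ for $\sigma$ agree with (\ref{comp}) on all six edges, then so do the $Y'_a$, by (\ref{edge}).
In that case (\ref{quart}) holds at the site.

Below, \emph{generic} means outside the zero set of a non-zero polynomial in the star, which depends only on the parameters of the three directions.
The non-vanishing assumptions just made are included in that polynomial.

\begin{prop}\label{bilI}
Take Q4, or another equation of class I, with $d\ge3$ and $p_i^2\ne p_j^2$ for $i\neq j$.
A regular $\sigma$ whose stars are all generic is a normalised tau function if and only if it satisfies the bilinear equations (\ref{Q4bil}).
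\end{prop}
\begin{proof}
Necessity is part of Proposition \ref{main}.
For sufficiency it is enough to show that, for a generic star, (\ref{s1})--(\ref{s3}) and their permutations determine $V$ and each $Z'$ uniquely.
Then $V=V^\circ$, and (\ref{s4}) determines $\omega$, so (\ref{quart}) holds.

\emph{Reduction.}
Let $\Pi=p_{12}p_{23}p_{31}$.
Then
\begin{equation}\label{zeta}
K_{12}+K_{23}+K_{31}+\Pi=0.
\end{equation}
For Q4 this follows by applying, to each of the four terms, the addition formula $\mathrm{Z}(x)+\mathrm{Z}(y)-\mathrm{Z}(x+y)=k^2\sn x\sn y\sn(x+y)$ for Jacobi's zeta function.
The other cases are its trigonometric and rational limits.
For the polynomial $-V/(p_1p_2p_3)$, the right-hand sides of (\ref{s1})--(\ref{s3}) become
\begin{gather*}
p_{23}[p_3+(K_{12}+K_{31})Y]+p_2\Pi Z',\qquad p_{31}[p_3-(K_{12}+K_{23})Y]+p_1\Pi Z',\\
p_{12}\Pi Z'-p_{23}p_{31}.
\end{gather*}
By (\ref{zeta}), one solution is $Z'=Y^2/Z$ with the polynomial
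\[
W=p_{23}y_1+p_{31}y_2+p_{12}y_3+\Pi y_1y_2y_3/Z.
\]
Write any solution as $W+D$, where
\begin{equation}\label{D}
D=D_0+\textstyle\sum_iD_iy_i+D^1y_2y_3+D^2y_3y_1+D^3y_1y_2+D_*y_1y_2y_3.
\end{equation}
On the slice, $D=\beta_0+\beta_1y_1+\beta_2y_2+\gamma y_1y_2$ with
\[
\beta_0=D_0+D_3Y,\quad \beta_1=D_1+D^2Y,\quad \beta_2=D_2+D^1Y,\quad \gamma=D^3+D_*Y.
\]
The three equations now say that $\Pi(Z'-Y^2/Z)-Y\gamma$ is equal to each of
\begin{gather*}
\zeta_1=(R_2\beta_1-p_{23}Z\gamma)/p_2,\qquad \zeta_2=(R_1\beta_2+p_{31}Z\gamma)/p_1,\\
\zeta_0=(\beta_0\gamma-\beta_1\beta_2+\Pi Y\beta_0/Z-p_{23}\beta_2-p_{31}\beta_1)/p_{12}.
\end{gather*}
Regard $\cL_3=\zeta_1-\zeta_2$ and $\cG_3=\zeta_0-\zeta_1$ as polynomials in $Y$.
They have degree at most two, so both are multiples of $\pi_3=(Y-Y_3)(Y-Y_{-3})$.
Define $\cL_i,\cG_i,\pi_i$ for $i=1,2$ cyclically.
It must be shown that $D=0$.

\emph{The linear conditions.}
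The polynomial $\cL_3$ is linear in $D$ and free of $D_0$.
With $\chi=p_{23}/p_2+p_{31}/p_1$,
\begin{multline*}
\cL_3=-p_3(p_{23}D^2+p_{31}D^1)Y^2+p_3(D_1/p_2-D_2/p_1)-Z\chi D^3\\
+\left[p_3(D^2/p_2-D^1/p_1)-p_3(p_{23}D_1+p_{31}D_2)-Z\chi D_*\right]Y.
\end{multline*}
The requirements $\cL_i\in\mathbb{C}\pi_i$ are six linear conditions on the seven coefficients of $D-D_0$.
They make sense for any $(Z,\pi_1,\pi_2,\pi_3)\in\mathbb{C}^*\times(\mathbb{P}^2)^3$.

Test them at $\pi_1=\pi_2=\pi_3=1$.
The coefficients of $Y^2$ give $D^1/p_{23}+D^2/p_{31}=0$ and its permutations, so all $D^i=0$.
In the same way, the coefficients of $Y$ then give $D_i=-p_iZD_*/(p_1p_2p_3)$.
The solutions thus form a line.
On it $\cL_3$ is a non-zero multiple of $(p_1^2-p_2^2)D_*$, and similarly for $\cL_1$ and $\cL_2$.

It follows that, on a dense open set of $(Z,\pi_1,\pi_2,\pi_3)$, the solutions form a line $\mathbb{C}\hat D$ and no $\cL_i(\hat D)$ is zero.
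On that set the map
\begin{equation}\label{map}
(Z,\pi_1,\pi_2,\pi_3)\mapsto(Z,[\hat D])\in\mathbb{C}^*\times\mathbb{P}^6
\end{equation}
is injective, because $\pi_i$ is proportional to $\cL_i(\hat D)$.

\emph{The quadratic conditions.}
Suppose $D=s(\theta+\hat D)$ with $s\neq0$.
Then $\cG_i/s$ is affine in each of $s$ and $\theta$.
Homogenise it in both, so that $(s,\theta)\in\mathbb{P}^1\times\mathbb{P}^1$.
Let $\mathcal{W}$ be the set of $(Z,[\hat D])$ for which some $(s,\theta)$ makes $\cG_i/s$ and $\cL_i(\hat D)$ linearly dependent for each of $i=1,2,3$.
This set is Zariski closed, since $\mathbb{P}^1\times\mathbb{P}^1$ is complete.

To see that it is proper, take $\hat D=\xi_1y_2y_3+\xi_2y_3y_1$ with
\[
\xi_1\xi_2\neq0,\qquad p_{23}\xi_1\ne p_{31}\xi_2,\qquad \xi_1/p_1\ne\xi_2/p_2.
\]
Here $\cL_1$ and $\cL_2$ have degree exactly two, whereas
\begin{align*}
p_{23}\,\cG_1/s&=(\Pi\theta/Z-p_{31}\xi_2)Y+\xi_1(s\theta+p_{23}p_{31}Z/p_3),\\
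p_{31}(\cG_2+\cL_2)/s&=(\Pi\theta/Z-p_{23}\xi_1)Y+\xi_2(s\theta-p_{23}p_{31}Z/p_3).
\end{align*}
Linear dependence requires both expressions to vanish identically.
The coefficients of $Y$ have no common root $\theta\in\mathbb{P}^1$, which forces $s=\infty$.
The constant terms then force $\theta=0$.
At that point $\cG_3/s$ reduces to $-\xi_1\xi_2Y^2/p_{12}$.
But the coefficient of $Y$ in $\cL_3(\hat D)$ is $p_3(\xi_2/p_2-\xi_1/p_1)\ne0$, so these two are independent.

Thus $\dim\mathcal{W}\le6$, and the same bound holds for its preimage under the injective map (\ref{map}).
Stars form a space of dimension seven, so for a generic star $D=D_0$.
Then $\cG_3=\Pi D_0Y/(p_{12}Z)$ has two distinct roots, and $D=0$.
\end{proof}

\begin{prop}\label{bilII}
Take A2, or another equation of class II, and let $\sigma$ be a regular solution of (\ref{BL}) whose stars are all generic.
If $d\ge4$, then $\sigma$ is a normalised tau function.
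If $d=3$, there is a constant $I$ such that
\begin{equation}\label{I}
X\,\oS_3X=Y_3h_3[\sigma]+IB_{31}B_{32}
\end{equation}
and its cyclic permutations hold everywhere, and $\sigma$ is a normalised tau function if and only if $I=0$.
\end{prop}
\begin{proof}
Now (\ref{s1}) and (\ref{s2}) are free of $Z'$.
Write $D=V-V^\circ$ as in (\ref{D}).
Then $R_2\beta_1+A_2Y\gamma$ and $R_1\beta_2+A_1Y\gamma$ are multiples of $\pi_3$, and likewise in the other directions.

At $\pi_1=\pi_2=\pi_3=1$ the coefficients of $Y^2$ give $K_{ij}D^j+A_jD_*=0$ for all $i\ne j$.
Since $K_{32}-K_{12}=K_{31}\ne0$, it follows that $D^2=D_*=0$, and so all $D^j=0$.
The coefficients of $Y$ then give $D_1=D_2=D_3=0$.
These linear conditions therefore have rank seven for a generic star, and $D$ is a constant, say $K_{12}K_{31}K_{32}I$.

Equation (\ref{s4}) now gives (\ref{I}) on all six edges at the site.
Every other quantity in (\ref{I}) belongs to the edge, so $I$ has the same value at both ends.
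It is thus constant on each three-dimensional sublattice.
If $I=0$, then $\omega$ agrees with (\ref{comp}), so (\ref{quart}) holds and Proposition \ref{main} applies.
Conversely, a normalised tau function has $I=0$ by (\ref{UU}).

If $d\ge4$, let $I$ and $\bar I$ belong to the directions $1,2,3$ and $1,3,4$.
Comparing (\ref{I}) for the two triples gives $I(K_{32}Y+A_3)=\bar I(K_{34}Y+A_3)$ at both $Y=Y_{\pm3}$.
Hence $I=\bar I$ and $IK_{42}=0$.
\end{proof}

\subsection{Discussion}
The genericity hypothesis holds for almost all solutions of (\ref{qeq}).
The star consists of $u^2$ and the products $uu_a$, and the values of $u$ on the axes through any site are free initial data.
So only countably many hypersurfaces of initial data are excluded.
The excluded polynomial has not been computed, and solutions of (\ref{BL}) on which it vanishes have not been classified.
Propositions \ref{main} and \ref{frames} do not depend on this hypothesis.
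Singular solutions, and zeros of $\tau$, have not been considered.

After \cite{A}, the closest work is \cite{AJ2}.
It shows that a Schwarzian variable of Q4, which involves both $\tau$ and $u\tau$, satisfies the lattice Schwarzian KP equation, but this is only a necessary condition.
It also treats A2, using a singular solution that alternates between $0$ and $\infty$, and so exchanges $\tau$ and $u\tau$ from site to site.
The single-function bilinear forms in \cite{WZM}, which build on \cite{HZ}, do not include Q4.
For the degenerate equations those papers, and \cite{KO}, contain relations of the type $B_{ij}=\mathrm{const}$.
Equations (\ref{Q4bil}) are the replacement for Q4: the KdV and Toda forms are no longer constant, but once normalised they do not depend on the plane in which they are computed.

\end{document}
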